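\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\mm}{\mathfrak{m}}
\def\NN{{\mathbb N}}

\begin{document}
\title{Degrees of Self-Injectivity and Trivial Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the implications between the left and right $(m,n)$-injectivity conditions for rings. In general there are only the obvious ones, even for commutative rings. For Kasch rings and for semiprimary rings there is exactly one more: $(n,m+1)$-injectivity on one side implies $(m,n)$-injectivity on the other. Every pattern allowed by these rules occurs for a local algebra with $J^4=0$, over any field. In particular, this settles the question of whether the $n$-injectivity conditions are distinct: for every $n$ there is a commutative local ring with $J^4=0$ which is $n$-injective and not $(n+1)$-injective. The exponent $4$ is best possible.
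\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16D50, 16L60, 16L30, 13C11}
\keywords{$n$-injective ring, Kasch ring, trivial extension, purity, almost split sequence}
\maketitle

\section*{Introduction}

Baer's criterion tests the self-injectivity of a ring $R$ on all its right ideals. Testing only ideals with few generators gives weaker conditions, which play a large part in the theory of quasi-Frobenius rings \cite{NY2}. The ring $R$ is {\it right $n$-injective} if every homomorphism from an $n$-generated right ideal to $R$ is a left multiplication; for $n=1$ one says {\it right P-injective} \cite{NY1}. More generally, $R$ is {\it right $(m,n)$-injective} if every homomorphism from an $n$-generated submodule of the free right module of rank $m$ to $R$ extends to that free module \cite{CDLZ}. Thus $n$-injective means $(1,n)$-injective, and FP-injective means $(m,n)$-injective for all $m$ and $n$.

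\vspace{.3cm}

A basic question left open by this work is whether these conditions are really different. An example of Bj\"ork \cite{B} is P-injective but not $2$-injective on one side. It has no Artinian analogue for larger $n$, since an Artinian right $2$-injective ring is quasi-Frobenius (see \cite{NY2}). We know of no earlier example of an $n$-injective ring which is not $(n+1)$-injective, for any $n\geq 2$. The two sides also interact: Chen, Ding, Li and Zhou \cite{CDLZ} showed that a left Kasch, left $(n,m+1)$-injective ring is right $(m,n)$-injective. For modules over a fixed ring, the corresponding notions of purity, flatness and injectivity were compared by Al-Kawarit and Couchot \cite{AC}, extending methods of Warfield \cite{W}. The additional difficulty for rings is that enlarging a ring to solve equations also supplies coefficients for new ones.

\vspace{.3cm}

We answer this question, and determine all the relations between the conditions. In Section \ref{sec.1} we use almost split sequences to get pairs of finite dimensional modules whose purity fails exactly from a prescribed size on. In Section \ref{sec.2} we turn these pairs into rings, and show that for arbitrary rings only the obvious implications hold (Theorem \ref{t.all}).

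\vspace{.3cm}

The main construction is in Section \ref{sec.3}, where we form the trivial extension of an infinite dimensional local algebra by a dense part of its dual. It shows that, for Kasch rings and for semiprimary rings, the theorem of \cite{CDLZ} is the only further restriction (Theorem \ref{t.Kasch}). The examples are local with $J^4=0$, where $J$ is the Jacobson radical, and are commutative when the prescribed left and right behaviours agree. By contrast, a commutative local P-injective ring with $J^3=0$ is already FP-injective (Proposition \ref{p.sharp}). Section \ref{sec.4} gives explicit examples, including one which separates $n$-injectivity from $(n+1)$-injectivity.

\section{Linear Systems and Purity}\label{sec.1}

We fix an arbitrary field $K$ and write $V^*=\Hom_K(V,K)$. We use $V^n$ for rows and $V_n$ for columns of length $n$ with entries in $V$. If $V$ is a $\Gamma$-bimodule, the trivial extension $\Gamma\ltimes V$ is the ring $\Gamma\oplus V$ with $V^2=0$. The dual $V^*$ is a bimodule by $(a\xi b)(v)=\xi(bva)$. A ring is {\it left Kasch} if every simple left module embeds in it.

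Let $\NN=\{1,2,\dots\}$, and order $\NN\times\NN$ componentwise. A {\it lower set} is a subset, possibly empty, closed under passing to smaller pairs. Its {\it corners} are the minimal elements of its complement; there are finitely many. The {\it right diagram} of a ring $R$ is
$$I_r(R)=\{(m,n)\mid R\text{ is right }(m,n)\text{-injective}\},$$
and the {\it left diagram} is $I_l(R)=I_r(R^{op})$.

Let $C$ be an $m\times n$ matrix over $R$. Call a row $d\in R^n$ {\it consistent} with $C$ if $Cy=0$ implies $dy=0$ for all $y\in R_n$. Such rows correspond to the homomorphisms from the submodule of $R_m$ generated by the columns of $C$ to $R$. The homomorphism extends to $R_m$ exactly when $d\in R^mC$. Call $C$ {\it good} if every consistent row lies in $R^mC$. So $R$ is right $(m,n)$-injective if and only if all $m\times n$ matrices are good.

\begin{lemma}\label{l.red}
The set $I_r(R)$ is a lower set. If $R$ is local, then $(m,n)\in I_r(R)$ provided that all matrices with entries in $J$ and of size at most $(m,n)$ are good.
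\end{lemma}
\begin{proof}
Adding zero rows or columns to a matrix does not change whether it is good, which gives the first claim. Neither does multiplying it on either side by an invertible matrix. Over a local ring, such multiplications bring any matrix to the form ${\rm diag}(I_t,C')$ with the entries of $C'$ in $J$. This matrix is good if $C'$ is good, and also if $C'$ has no rows or no columns.
\end{proof}

We recall the result of \cite{CDLZ} quoted above, with its short proof.

\begin{proposition}\label{p.CDLZ}
If $R$ is left Kasch and $(n,m+1)\in I_l(R)$, then $(m,n)\in I_r(R)$.
\end{proposition}
\begin{proof}
Let $C$ be an $m\times n$ matrix and $d\in R^n\setminus R^mC$. The nonzero cyclic left module $(R^mC+Rd)/R^mC$ has a simple quotient, which embeds in $R$. This gives a homomorphism $R^mC+Rd\to R$ which kills the rows of $C$ but not $d$. Its domain is an $(m+1)$-generated submodule of $R^n$, so it is right multiplication by some $y\in R_n$. Then $Cy=0$ and $dy\neq0$, so $d$ is not consistent with $C$.
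\end{proof}

A submodule $X$ of a right module $Y$ is {\it $(m,n)$-pure} if $X^n\cap Y^mC=X^mC$ for every $m\times n$ matrix $C$ over the base ring. Purity for left modules is defined through the opposite ring.

Let $A$ be a finite dimensional vector space, and let
$$B=K\oplus A\oplus\Sym^2A$$
be the symmetric algebra of $A$ modulo the terms of degree at least $3$. Let $\mm$ be its maximal ideal and $\overline B=B/\mm^2$. It is known that different purities can be separated over suitable local rings \cite{W,AC}. We need the following precise form of this fact.

\begin{proposition}\label{p.pair}
Let $G=(g_{ij})$ be a $p\times q$ matrix whose entries are linearly independent elements of $A$. There are finite dimensional $\overline B$-modules $X\subseteq Y$ with the following properties.\\
(i) $X^q\cap Y^pG\neq X^pG$.\\
(ii) If $C$ is an $m\times n$ matrix with entries in $A$ and $X^n\cap Y^mC\neq X^mC$, then $(m,n)\geq(p,q)$. If moreover $m=p$, then $PCQ=(G\ \ 0)$ for some invertible matrices $P,Q$ over $K$.\\
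Consequently, as a $B$-submodule, $X$ is $(m,n)$-pure in $Y$ if and only if $(m,n)\not\geq(p,q)$.
\end{proposition}
\begin{proof}
For an $m\times n$ matrix $C$ with entries in $A$, put $Z_C=\overline B_m/C\overline B_n$. For every $\overline B$-module $V$ we have $\Hom(Z_C,V)=\{x\in V^m\mid xC=0\}$. The map $\overline B_m\to Z_C$ is a projective cover, and its kernel is the $K$-span of the columns of $C$.

Let $Z=Z_G$. An endomorphism of $Z$ acts on $Z/Z\mm$ by a matrix $P$ over $K$ such that $PG=GQ$ for some matrix $Q$ over $K$. Comparing the coefficients of the $g_{ij}$ shows that $P$ is scalar. Hence $Z$ is indecomposable, and it is not projective since $G\neq0$. By \cite[Chapter V]{ARS} there is an almost split sequence
$$0\longrightarrow X\longrightarrow Y\longrightarrow Z\longrightarrow0$$
of finite dimensional $\overline B$-modules. It does not split, and every map from a finite dimensional module to $Z$ which is not a split epimorphism lifts to $Y$.

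(i) Let $x\in Y^p$ lift the standard generators of $Z$. Then $xG\in X^q$. If $xG=x'G$ with $x'\in X^p$, then $x-x'$ defines a splitting of the sequence, which is impossible.

(ii) Let $x\in Y^m$ satisfy $xC\in X^n\setminus X^mC$. Its image in $Z^m$ defines a map $h:Z_C\to Z$. A lifting of $h$ would give $x'\in Y^m$ with $x'C=0$ and $x-x'\in X^m$, so that $xC\in X^mC$. Therefore $h$ is a split epimorphism. The rank of the projective cover and the dimension of its kernel are both additive on direct sums. Hence $m\geq p$ and $n\geq q$.

If $m=p$, then $h$ is an isomorphism, and it lifts to an automorphism of $\overline B_p$. The constant term $P$ of this automorphism carries the $K$-span of the columns of $C$ onto that of $G$. This gives $PCQ=(G\ \ 0)$ for a suitable $Q$.

For the last statement, invertible row and column operations reduce us to matrices with entries in $\mm$, as in Lemma \ref{l.red}. Such a matrix acts on $Y$ through its linear part.
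\end{proof}

Any pair $X\subseteq Y$ satisfying (i) and (ii) can be made into a pair of $B$-bimodules in three ways. In a {\it right piece} of size $(p,q)$, the given action is on the right and $\mm$ acts as zero on the left. In a {\it left piece} the sides are exchanged. In a {\it symmetric piece} the given action is used on both sides. On a side where $\mm$ acts as zero, $X$ is a direct summand of $Y$, and so it is $(m,n)$-pure for all $m,n$.

Given lower sets $S$ and $T$, choose $A$ with $\dim A\geq pq$ for all corners $(p,q)$ of $S$ and of $T$. Take the direct sum of one right piece for each corner of $S$ and one left piece for each corner of $T$. If $S=T$, take instead one symmetric piece for each corner. We call the resulting bimodules $X\subseteq Y$ {\it the pair attached to $(S,T)$}. By Proposition \ref{p.pair}, $X$ is $(m,n)$-pure in $Y$ on the right exactly for $(m,n)\in S$, and on the left exactly for $(m,n)\in T$.

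\section{Arbitrary Rings}\label{sec.2}

We first apply a standard source of examples, the ring of eventually constant sequences.

\begin{proposition}\label{p.seq}
Let $\Lambda$ be a right self-injective ring and $\Lambda_0$ a subring. Let $R$ be the ring of those sequences in $\Lambda$ which are eventually constant, with final value in $\Lambda_0$. Then $R$ is right $(m,n)$-injective if and only if $\Lambda_0$ is $(m,n)$-pure in $\Lambda$ as a right $\Lambda_0$-module.
\end{proposition}
\begin{proof}
Let $C=(C_i)_i$ be an $m\times n$ matrix and $d=(d_i)_i$ a row over $R$, with final values $C_\infty$ and $d_\infty$. Using columns supported at a single index, we see that $d$ is consistent with $C$ if and only if each $d_i$ is consistent with $C_i$ over $\Lambda$. As $\Lambda$ is right self-injective, this means that $d_i\in\Lambda^mC_i$ for all $i$. Such a row $d$ lies in $R^mC$ if and only if $d_\infty\in\Lambda_0^mC_\infty$. Every matrix and row over $\Lambda_0$ occur as final values of constant sequences, so the statement follows.
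\end{proof}

\begin{theorem}\label{t.all}
For any lower sets $S$ and $T$ there is a $K$-algebra $R$ with $I_r(R)=S$ and $I_l(R)=T$. If $S=T$, then $R$ can be chosen commutative.
\end{theorem}
\begin{proof}
Let $X\subseteq Y$ be the pair attached to $(S,T)$, and put
$$\Lambda_0=B\ltimes X,\qquad \Gamma=B\ltimes Y,\qquad \Lambda=\Gamma\ltimes\Gamma^*.$$
The algebra $\Lambda$ is finite dimensional and symmetric, hence self-injective on both sides. It is commutative if $S=T$. By Proposition \ref{p.seq} and symmetry, it suffices to show that $\Lambda_0$ is right $(m,n)$-pure in $\Lambda$ exactly when $(m,n)\in S$.

Let $(m,n)\in S$, and suppose that a system $xC=d$ over $\Lambda_0$ has a solution in $\Lambda^m$. Projecting onto $\Gamma$ gives a solution $(b,y)\in B^m\oplus Y^m$. In components,
$$bC_B=d_B,\qquad yC_B=d_X-bC_X\in X^n.$$
By purity of $X$ we can replace $y$ by an element of $X^m$, which gives a solution in $\Lambda_0^m$.

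If $(m,n)\notin S$, there are an $m\times n$ matrix $C$ over $B$ and a row $e\in X^n\cap Y^mC$ which is not in $X^mC$. The system $xC=e$ is then solvable in $\Lambda$ but not in $\Lambda_0$.
\end{proof}

\section{Kasch Rings and Semiprimary Rings}\label{sec.3}

The rings of Section \ref{sec.2} have infinitely many orthogonal idempotents, and need not obey the conclusion of Proposition \ref{p.CDLZ}. To get local rings, we form sequences in the bimodules only, and keep a single copy of $B$ and $B^*$.

Throughout this section, $X\subseteq Y$ is a finite direct sum of pieces. Let $M$ be the bimodule of sequences in $Y$ which are eventually constant with final value in $X$. Let $N$ be the bimodule of finitely supported sequences in $Y^*$. We view $N$ inside $M^*$ by $w(u)=\sum_iw_i(u_i)$; it separates the points of $M$, so it is dense in the finite topology.

Put $\Gamma=B\ltimes M$. Then $\Gamma^\circ=B^*\oplus N$ is a sub-bimodule of $\Gamma^*$. Indeed, $MB^*=B^*M=0$, and for $u\in M$, $w\in N$ the products $uw$ and $wu$ are the elements of $B^*$ given by $b\mapsto w(bu)$ and $b\mapsto w(ub)$. Define
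$$R(X,Y)=\Gamma\ltimes\Gamma^\circ=B\oplus M\oplus N\oplus B^*.$$

Write $R=R(X,Y)$. This algebra has at most countable dimension, and it is commutative if all the pieces are symmetric. Since $\mm^2M=\mm M\mm=M\mm^2=0$, the ideal $\mathfrak n=\mm\oplus M$ of $\Gamma$ has $\mathfrak n^3=0$. Hence $\mathfrak n^i\Gamma^\circ\mathfrak n^j=0$ whenever $i+j=3$. It follows that $R$ is local, with $J=\mathfrak n\oplus\Gamma^\circ$ and $J^4=0$. In particular, $R$ is left and right Kasch. Note also that $R^{op}$ is obtained in the same way after exchanging left and right pieces.

Let $\tau:R\to K$ evaluate the $B^*$-component at $1$. For $r=(b,u,w,\beta)$ and $r'=(b',u',w',\beta')$ we have
$$\tau(rr')=\beta(b')+\beta'(b)+w(u')+w'(u),$$
which is a nondegenerate form. Pair $R^n$ with $R_n$ by $(d,y)\mapsto\tau(dy)$, and call a subspace $L\subseteq R^n$ {\it closed} if $L=L^{\perp\perp}$. The sum of a closed subspace $L$ and a finite dimensional subspace is closed, because $L^\perp$ separates the points of $R^n/L$.

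For an $m\times n$ matrix $C$ we have $(R^mC)^\perp=\{y\mid Cy=0\}$, and this is a right submodule of $R_n$. By nondegeneracy, the rows consistent with $C$ are therefore those of $(R^mC)^{\perp\perp}$. So $C$ is good if and only if $R^mC$ is closed. We write $C=C_B+C_M+C_N+C_{B^*}$ for the decomposition into components, and similarly for rows.

\begin{proposition}\label{p.closed}
An $m\times n$ matrix $C$ over $R$ is good if the following conditions hold.\\
(a) $X^n\cap Y^mC_B=X^mC_B$.\\
(b) If $z\in B_n$ satisfies $C_Bz=0$, and $c$ is an $m\times n$ matrix with entries in $X$ such that $cz\in C_BY_n$, then $cz\in C_BX_n$.
\end{proposition}
\begin{proof}
Let $L=(M\oplus N\oplus B^*)^mC$. It has finite codimension in $R^mC$, so it is enough to show that $L$ is closed. Its elements are the rows
\begin{equation}\label{e.L}
(0,\ uC_B,\ wC_B,\ \beta C_B+uC_N+wC_M)
\end{equation}
with $u\in M^m$, $w\in N^m$ and $\beta\in(B^*)^m$. A column $y=(z,v,\omega,\zeta)$ belongs to $L^\perp$ if and only if the entries of $Cy$ lie in $B^*$, that is,
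\begin{equation}\label{e.perp}
C_Bz=0,\qquad C_Mz+C_Bv=0,\qquad C_Nz+C_B\omega=0.
\end{equation}

Let $d\in L^{\perp\perp}$. Testing $d$ against the columns $(0,0,0,\zeta)$ gives $d_B=0$. Next test it against the columns $(0,0,\omega,0)$, where $\omega$ is supported at one index and $C_B\omega=0$. As $Y$ is finite dimensional, this shows that every term of the sequence $d_M$ lies in $Y^mC_B$. By (a) its final value lies in $X^mC_B$. Hence $d_M=uC_B$ for some $u\in M^m$.

In the same way, the columns $(0,v,0,0)$ show that every term of $d_N$ lies in $(Y^*)^mC_B$. Since $d_N$ has finite support, $d_N=wC_B$ for some $w\in N^m$. After subtracting an element of $L$, we may thus assume that $d\in(B^*)^n$.

Put $L_1=L\cap(B^*)^n$. The spaces $(B^*)^n$ and $B_n$ are finite dimensional and dual to each other. To prove that $d\in L_1$, it therefore suffices to take $z\in B_n$ orthogonal to $L_1$ and show that $\tau(dz)=0$. By \eqref{e.L}, the space $L_1$ contains three kinds of rows.

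It contains all rows $\beta C_B$, so $C_Bz=0$.

It contains $uC_N$ whenever $uC_B=0$. Taking $u$ supported at one index, we see that every term of the sequence $C_Nz$ lies in $C_B(Y^*)_n$. This sequence has finite support, so $C_Nz=-C_B\omega$ for some $\omega\in N_n$.

It contains $wC_M$ whenever $wC_B=0$, so every term of $C_Mz$ lies in $C_BY_n$. The final value of this sequence is $cz$, where $c$ is the final value of $C_M$. By (b) it lies in $C_BX_n$. Hence $C_Mz=-C_Bv$ for some $v\in M_n$.

Now $y=(z,v,\omega,0)$ satisfies \eqref{e.perp}, and so $\tau(dz)=\tau(dy)=0$.
\end{proof}

Condition (b) links the two sides of the ring. The term $\Sym^2A$ was included in $B$ in order to control it for symmetric pieces.

\begin{proposition}\label{p.diagram}
The ring $R(X,Y)$ fails to be right $(m,n)$-injective if and only if at least one of the following holds.\\
(1) $(m,n)\geq(p,q)$ for some right or symmetric piece of size $(p,q)$.\\
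(2) $(m,n)\geq(q,p+1)$ for some left or symmetric piece of size $(p,q)$.
\end{proposition}
\begin{proof}
Suppose there is a right or symmetric piece of size $(p,q)$, with matrix $G$. By Proposition \ref{p.pair}(i) there is $x\in Y^p$ such that $e=xG$ lies in $X^q$ but not in $X^pG$. Let $d\in M^q$ be the constant sequence with value $e$. If $y=(z,v,\omega,\zeta)$ and $Gy=0$, then $G\omega=0$, and so
$$\tau(dy)=\sum_i\omega_i(xG)=\sum_i(G\omega_i)(x)=0.$$
Thus $d$ is consistent with $G$. If $d$ were in $R^pG$, then $d=uG$ with $u\in M^p$, and taking final values would give $e\in X^pG$. Hence $(p,q)\notin I_r(R)$.

By symmetry, a left or symmetric piece of size $(p,q)$ gives $(p,q)\notin I_l(R)$. Then $(q,p+1)\notin I_r(R)$, by Proposition \ref{p.CDLZ} applied to $R^{op}$. Since $I_r(R)$ is a lower set, each of (1) and (2) implies that $(m,n)\notin I_r(R)$.

Conversely, assume that neither (1) nor (2) holds. The same is then true for all smaller pairs. By Lemma \ref{l.red}, it is enough to verify (a) and (b) for an $m\times n$ matrix $C_B$ with entries in $\mm$. Both conditions can be checked one piece at a time, so let $X\subseteq Y$ be a single piece of size $(p,q)$. The matrix $C_B$ acts on $Y$ through its linear part $C_1$.

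Condition (a) is trivial for a left piece. For the other pieces it follows from Proposition \ref{p.pair}(ii), because $(m,n)\not\geq(p,q)$. Condition (b) is trivial for a right piece, since then $C_BY_n=0$.

It remains to prove (b) for a left or symmetric piece. Here we know that $(n-1,m)\not\geq(p,q)$. Let $z$ and $c$ be as in (b), and let $z_0$ and $z_1$ be the parts of $z$ of degree $0$ and $1$.

{\it Case 1: $z_0\neq0$.} The degree one part of $C_Bz=0$ reads $C_1z_0=0$. After column operations over $K$, the matrix $C_1$ has a zero column; let $C'$ be the matrix of the remaining columns. Then $C_BY_n=C'Y_{n-1}$ and $C_BX_n=C'X_{n-1}$. If $n=1$, both spaces are zero. Otherwise, Proposition \ref{p.pair}(ii) applied to the transpose of $C'$ gives $X_m\cap C'Y_{n-1}=C'X_{n-1}$. In either case (b) holds.

{\it Case 2: $z_0=0$.} For a left piece we have $cz=0$, and there is nothing to prove. So let the piece be symmetric. Then $cz=cz_1$, and the degree two part of $C_Bz=0$ reads $C_1z_1=0$ in $(\Sym^2A)_m$.

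We may assume that $X_m\cap C_1Y_n\neq C_1X_n$. Proposition \ref{p.pair}(ii), applied to the transpose of $C_1$, gives $n\geq p$ and $m\geq q$. Since $(n-1,m)\not\geq(p,q)$, we get $n=p$. By the same proposition, there are invertible matrices $P,Q$ over $K$ such that $PC_1Q$ is the transpose of $G$ followed by zero rows. Replace $C_1$, $c$ and $z_1$ by $PC_1Q$, $PcQ$ and $Q^{-1}z_1$. If $a_1,\dots,a_p\in A$ are the entries of $z_1$, then
$$\sum_{i=1}^p g_{ij}a_i=0\quad\text{in }\Sym^2A,\qquad j=1,\dots,q.$$
Fix $j$, and extend $g_{1j},\dots,g_{pj}$ to a basis of $A$. For each added basis vector $h$, the coefficient of $g_{ij}h$ in this sum is the coefficient of $h$ in $a_i$. Hence every $a_i$ lies in the span $A_j$ of $g_{1j},\dots,g_{pj}$.

If $q\geq2$, then $A_1\cap A_2=0$, so $z_1=0$ and $cz=0$. If $q=1$, the first entry of $cz_1$ lies in $XA_1=\sum_ig_{i1}X$. Its other entries vanish, because $cz_1\in C_1Y_n$. Thus $cz_1\in C_1X_n$, as required.
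\end{proof}

We can now describe the diagrams of Kasch rings and of semiprimary rings.

\begin{theorem}\label{t.Kasch}
The following are equivalent for lower sets $S$ and $T$.\\
(i) There is a left and right Kasch ring $R$ with $I_r(R)=S$ and $I_l(R)=T$.\\
(ii) There is a semiprimary ring $R$ with $I_r(R)=S$ and $I_l(R)=T$.\\
(iii) There is a local $K$-algebra $R$ of at most countable dimension, with $J^4=0$, such that $I_r(R)=S$ and $I_l(R)=T$.\\
(iv) For all $m,n\in\NN$,
$$(n,m+1)\in T\ \Longrightarrow\ (m,n)\in S,\qquad (n,m+1)\in S\ \Longrightarrow\ (m,n)\in T.$$
If these conditions hold and $S=T$, the algebra in (iii) can be chosen commutative.
\end{theorem}
\begin{proof}
A local ring with nilpotent radical is semiprimary and Kasch on both sides, so (iii) implies (i) and (ii). Proposition \ref{p.CDLZ} gives (i)$\Rightarrow$(iv).

Assume (ii). If $S$ and $T$ are both empty, then (iv) is vacuous. Otherwise $R$ is P-injective on one side. A semiperfect right P-injective ring with essential right socle is left and right Kasch \cite{NY1}; see also \cite[Chapter 5]{NY2}. This result or its mirror image applies to $R$, so (i) holds, and hence (iv).

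Assume (iv). Let $X\subseteq Y$ be the pair attached to $(S,T)$, and put $R=R(X,Y)$. Condition (1) of Proposition \ref{p.diagram} says exactly that $(m,n)\notin S$. If $(p,q)$ is a corner of $T$, then $(q,p+1)\notin S$ by (iv), so condition (2) also implies that $(m,n)\notin S$. Therefore $I_r(R)=S$, and by symmetry $I_l(R)=T$. When $S=T$ all the pieces are symmetric, so $R$ is commutative.
\end{proof}

\begin{corollary}
Every lower set $S$ is the right diagram of a local $K$-algebra with $J^4=0$.
\end{corollary}
\begin{proof}
The set $T=\{(m,n)\mid(n,m+1)\in S\}$ is a lower set, and the second implication in (iv) holds by definition. If $(n,m+1)\in T$, then $(m+1,n+1)\in S$, and so $(m,n)\in S$.
\end{proof}

\begin{corollary}\label{c.n}
For every $n\geq1$ there is a commutative local $K$-algebra with $J^4=0$ which is $n$-injective and not $(n+1)$-injective.
\end{corollary}
\begin{proof}
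Apply Theorem \ref{t.Kasch} to $S=T=\{1,\dots,n\}\times\{1,\dots,n\}$.
\end{proof}

The exponent $4$ cannot be lowered in the commutative case.

\begin{proposition}\label{p.sharp}
A commutative local P-injective ring $R$ with $J^3=0$ is $(m,n)$-injective for all $m$ and $n$.
\end{proposition}
\begin{proof}
If $a,b$ are nonzero elements of the socle, there is an isomorphism $aR\to bR$ sending $a$ to $b$, so $b\in aR$. Hence the socle is a simple module $sR$. If $J^2=0$, then $R$ is Artinian with simple socle, and so it is self-injective. Otherwise $J^2=sR$, and multiplication induces a nondegenerate form on $J/J^2$ with values in $sR$.

Let $E$ be the injective hull of $R$; its socle is $sR$. Take $x\in E$ and a finite subset $F$ of $J$. We have $xs=r_0s$ for some $r_0\in R$. So multiplication by $x-r_0$ induces a linear map $J/J^2\to sR$. By nondegeneracy, this map agrees on $F$ with multiplication by some $r_1\in J$. Thus $x$ acts on $F$ like the element $r_0+r_1$ of $R$.

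Now let $C$ have entries in $J$, and let $d$ be consistent with $C$. As $E$ is injective, $d=xC$ for a row $x$ over $E$. By the previous paragraph, $x$ can be replaced by a row over $R$. So $C$ is good, and Lemma \ref{l.red} finishes the proof.
\end{proof}

\section{Some Examples}\label{sec.4}

\begin{example}\label{e.trace}
For pieces of size $(1,n+1)$, the modules can be written down directly. Let $A$ have basis $g_0,\dots,g_n$, and put $G=(g_0,\dots,g_n)$. Let
$$Y=\End_K(A)\oplus A,\qquad X=\{f\in\End_K(A)\mid{\rm tr}(f)=0\}\oplus A,$$
where $a\in A$ acts by $(f,a')a=(0,f(a))$. The row $(f,a')G$ always lies in $X^{n+1}$, and it determines $f$. Taking $f$ of trace $1$ gives property (i) of Proposition \ref{p.pair}.

For (ii), suppose that the entries of each row of $C$ span a proper subspace of $A$. For each row choose an endomorphism of trace $1$ which kills this subspace. Subtracting multiples of these endomorphisms moves any $x\in Y^m$ into $X^m$ without changing $xC$. So purity can fail only if some row of $C$ spans $A$, and (ii) follows.

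Regard $X\subseteq Y$ as a symmetric piece. By Proposition \ref{p.diagram}, the commutative local ring $R=R(X,Y)$ has diagram
$$\{(m,l)\mid l=1\}\ \cup\ \{(m,l)\mid m\leq n\text{ and }l\leq n\}.$$
Thus $R$ is $n$-injective. For $f$ of trace $1$, sending each $g_i$ to the constant sequence with value $(0,f(g_i))$ defines a homomorphism $g_0R+\dots+g_nR\to R$ which is not a multiplication. Since all pairs $(m,1)$ are in the diagram, every finitely generated ideal of $R$ is nevertheless an annihilator.
\end{example}

\begin{example}
Working one row at a time, we see that a matrix ring $M_r(R)$ is right P-injective exactly when all $r\times r$ matrices over $R$ are good. So for the ring of Example \ref{e.trace}, the ring $M_r(R)$ is P-injective if and only if $r\leq n$. Hence P-injectivity of matrix rings can stop at any prescribed size, even over a commutative local ring with $J^4=0$.
\end{example}

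\begin{example}
Regard the pair of Example \ref{e.trace} as a right piece. The local ring $R(X,Y)$ is then right $(m,l)$-injective exactly when $l\leq n$. It is left $(m,l)$-injective exactly when $m\leq n$ or $l=1$. In particular it is left $l$-injective for every $l$, but not right $(n+1)$-injective. Here the left diagram is as large as Proposition \ref{p.CDLZ} allows.
\end{example}

\begin{example}
Let $S=\{(m,l)\mid l\leq n\}$ with $n\geq2$. By Theorem \ref{t.all}, there is a commutative ring with diagram $S$. This set contains $(n+1,2)$ but not $(1,n+1)$, so by Theorem \ref{t.Kasch} no commutative Kasch ring and no commutative semiprimary ring has this diagram.
\end{example}

\end{document}
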